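\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage[centering,totalwidth=400pt,totalheight=600pt]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{Thm}{Theorem}
\newtheorem*{Thm*}{Theorem}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Defn}[Thm]{Definition}
\newtheorem{Rk}[Thm]{Remark}

\newcommand{\C}{\mathcal{C}}
\newcommand{\oc}{\mathord{!}}
\newcommand{\ocf}{\mathord{!}^{\partial}}
\newcommand{\e}{\mathsf{e}}
\newcommand{\un}{\mathsf{u}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pr}[1]{\langle #1\rangle}

\title{Free differential modalities by solving the chain rule}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  Garner and Lemay proved that, in a $k$-linear symmetric monoidal
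  category with finite biproducts and algebraically-free commutative
  monoids, every (monoidal) coalgebra modality generates a free
  (monoidal) differential modality. We give a short proof under the
  same hypotheses. We read the chain rule as a linear differential
  equation, and show that on a free commuting action it has exactly one
  solution for each initial value. Existence supplies the co-Kleisli
  extension operation of the new comonad, and uniqueness supplies its
  axioms and its universal property.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

In a model of linear logic~\cite{Girard}, a map $\oc X\to Y$ is a
non-linear map from $X$ to $Y$. The work of Ehrhard and
Regnier~\cite{ER} showed that such maps can often be differentiated,
and Blute, Cockett and Seely~\cite{BCS06} isolated the structure
responsible. One starts from a \emph{coalgebra modality}, a comonad
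$\oc$ whose values are cocommutative comonoids. A \emph{differential
modality} has, in addition, maps $\oc X\otimes X\to\oc X$ obeying the
rules of the differential calculus. The modalities which model linear
logic are the \emph{monoidal} ones.

Not every coalgebra modality admits such maps. Garner and
Lemay~\cite{GL} showed that they can be adjoined freely, provided that
the free commutative monoids $SX$ of the base category are
\emph{algebraically-free}, meaning that an $SX$-module is the same
thing as a commuting action of the object $X$.

\begin{Thm*}[Garner--Lemay]
  Let $\C$ be a $k$-linear symmetric monoidal category with finite
  biproducts and algebraically-free commutative monoids. The forgetful
  functors from differential modalities to coalgebra modalities on
  $\C$, and from monoidal differential modalities to monoidal coalgebra
  modalities on $\C$, have left adjoints. Both send $\oc$ to a modality
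  $\ocf$ with $\ocf X=\oc X\otimes SX$.
\end{Thm*}

The purpose of this paper is to give a simpler proof of this theorem.
The difficulty lies in the comultiplication $\ocf X\to\ocf\ocf X$. To
define it, the proof in~\cite{GL}, which is the only earlier one that
we know, introduces the coderiving transformation and lifts the
partly constructed modality, one structure map at a time, to the
category of commuting $X$-actions. It then checks in turn the
naturality of each structure map, the chain rule and the comonad laws.

We construct instead, for each $f\colon\ocf X\to Y$, its co-Kleisli
extension $F\colon\ocf X\to\ocf Y$. The chain rule requires that
\begin{equation}\label{eq:intro}
  F(a\cdot x)=F(a_1)\cdot f(a_2\cdot x)\,,
\end{equation}
where $a\cdot x$ is the action of $X$ and $a_1\otimes a_2$ is the
comultiplication of $a$. This is the differential equation
$dF=F\cdot df$ for the unknown $F$. We prove that it has a unique
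solution with any given restriction to $\oc X$
(Proposition~\ref{prop:key}), and take that as the definition of $F$.
The chain rule then holds by construction, and each remaining law holds
because its two sides solve the same initial value problem. No modality
is lifted, no coderiving transformation appears, and the formulation by
extensions accounts for all functoriality and naturality conditions at
once.

Several ingredients are borrowed. From~\cite{GL} we take the formula
for $\ocf X$, the tensor product of commuting actions, the use of
freeness to obtain the comonoid structure and counit
(Lemma~\ref{lem:comonoid}) and the comparison maps $\psi^\sharp$, and
the treatment of monoidality through the Seely maps. Algebraic-freeness
goes back to Kelly~\cite{Kelly}, the presentation of (co)monads by
extension is due to Manes~\cite{Manes}, and the chain rule is already
stated for co-Kleisli maps in~\cite{BCS06}. Proposition~\ref{prop:key}
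is an analogue of the classical fact that an integrable connection on a
formal disc has a unique horizontal section with given value at the
origin; see~\cite[\S8]{Katz}, and~\cite{KS} for linear equations in
Hurwitz series. Its proof adapts the usual derivation of primitive
recursion from iteration~\cite{LS}. What is new here is this
proposition in the present generality, and the deduction of the theorem
from it. We use no result of~\cite{GL}. Apart from elementary facts
about monoids and comonads, the only result quoted is the standard
characterisation of monoidal coalgebra modalities by their Seely maps.

Section~\ref{sec:background} fixes the definitions, and
Section~\ref{sec:equation} solves~\eqref{eq:intro}. The two halves of
the theorem are proved in Sections~\ref{sec:free}
and~\ref{sec:monoidal}. In Section~\ref{sec:initial} we recover the
remaining main result of~\cite{GL}, the existence of an initial
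monoidal differential modality, and Section~\ref{sec:example} makes the
extension operation explicit in an example.

\section{Actions and modalities}\label{sec:background}

In this section we recall the notions occurring in the theorem.
Throughout the paper, $k$ is a commutative rig and $(\C,\otimes,I)$ is
a symmetric monoidal category with finite biproducts which is
\emph{$k$-linear}: its hom-sets are $k$-modules, and composition and
tensor are bilinear. We never subtract or cancel summands. All
comonoids are cocommutative.

We write morphisms using variables. An expression in which each
variable is used exactly once denotes a morphism out of the tensor
product of the types of the variables, with the necessary symmetries
inserted, and a sum of expressions denotes the sum of these morphisms.
For a comonoid $(A,\Delta,\e)$, the iterated comultiplication is written
$a\mapsto a_1\otimes\dots\otimes a_n$; the subscripts may be permuted
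freely. This is Sweedler's notation, which is valid in any symmetric
monoidal category~\cite{Shulman}. In particular, each equation below is
an equation between morphisms of $\C$.

\subsection{Commuting actions}

\begin{Defn}[Actions]
  An \emph{$X$-action} is an object $B$ with a map $B\otimes X\to B$,
  written $b\otimes x\mapsto b\cdot x$, which is \emph{commuting}:
  $b\cdot x\cdot y=b\cdot y\cdot x$, where we associate to the left. A
  map $h$ between $X$-actions is \emph{equivariant} if
  $h(b\cdot x)=h(b)\cdot x$. A map $\zeta\colon A_0\to A$ exhibits the
  $X$-action $A$ as \emph{free} on $A_0$ if each map from $A_0$ to an
  $X$-action extends along $\zeta$ to a unique equivariant map.
\end{Defn}

We let $X$ act on $I$ by zero, and on a tensor product of $X$-actions by
\[
  (b\otimes c)\cdot x=(b\cdot x)\otimes c+b\otimes(c\cdot x)\,.
\]
This is commuting, since acting by $x$ and then $y$ gives the symmetric
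expression
\[
  (b\cdot x\cdot y)\otimes c+(b\cdot x)\otimes(c\cdot y)
  +(b\cdot y)\otimes(c\cdot x)+b\otimes(c\cdot x\cdot y)\,.
\]
Tensor products of equivariant maps are equivariant, as are the
associativity, unit and symmetry constraints. We also let $X$ act on
$I\oplus X$ by $\iota_1\circ(\pi_0\otimes X)$, that is, by
$\pr{\lambda,x'}\cdot x=\pr{0,\lambda x}$; here acting twice gives zero.

\begin{Defn}[Algebraically-free commutative monoids]
  We say that $\C$ has \emph{algebraically-free commutative monoids} if
  each $X$ has a free commutative monoid $\eta\colon X\to SX$, and
  restriction along $\eta$ is an isomorphism from the category of right
  $SX$-modules to the category of $X$-actions.
\end{Defn}

Write $\un\colon I\to SX$ for the unit of the monoid. The free
$SX$-module on an object $W$ is $W\otimes SX$. So under this hypothesis,
\begin{equation}\label{eq:freeaction}
  W\otimes\un\colon W\to W\otimes SX\,,\qquad
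  (w\otimes s)\cdot x=w\otimes s\,\eta(x)\,,
\end{equation}
exhibits $W\otimes SX$ as the free $X$-action on $W$.

\begin{Defn}[$X$-comonoids]
  An \emph{$X$-comonoid} is an $X$-action $A$ with a comonoid structure
  whose counit and comultiplication are equivariant:
  \[
    \e(a\cdot x)=0\,,\qquad
    \Delta(a\cdot x)=(a_1\cdot x)\otimes a_2+a_1\otimes(a_2\cdot x)\,.
  \]
  These are the \emph{constant rule} and the \emph{product rule}. A
  \emph{coordinate} on $A$ is a map $\eps\colon A\to X$ satisfying the
  \emph{linear rule} $\eps(a\cdot x)=\e(a)\,x$.
\end{Defn}

The constant and linear rules together say exactly that
$\pr{\e,\eps}\colon A\to I\oplus X$ is equivariant.

\subsection{Coalgebra modalities and differential modalities}

\begin{Defn}[Coalgebra modality]
  A \emph{coalgebra modality} is a comonad $(\oc,\eps,\delta)$ on $\C$
  with a comonoid structure on each $\oc X$, such that all the maps
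  $\oc h$ and $\delta_X$ are comonoid maps. A \emph{morphism} of
  coalgebra modalities is a comonad morphism whose components are
  comonoid maps.
\end{Defn}

\begin{Defn}[Differential modality]
  A \emph{differential modality} is a coalgebra modality with a natural
  family of maps $\oc X\otimes X\to\oc X$ which make each $\oc X$ an
  $X$-comonoid with coordinate $\eps_X$, and which satisfy the
  \emph{chain rule}
  \[
    \delta(a\cdot x)=\delta(a_1)\cdot(a_2\cdot x)\,.
  \]
  A \emph{morphism} of differential modalities is a morphism of
  coalgebra modalities with equivariant components.
\end{Defn}

These are the five axioms used in~\cite{BCLS,GL}; the interchange rule
is the condition that the action be commuting.

For a comonad $\oc$, the \emph{extension} of $f\colon\oc X\to Y$ is
$f^\dagger=\oc f\circ\delta_X\colon\oc X\to\oc Y$. Extensions satisfy
\begin{equation}\label{eq:kleisli}
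  \eps f^\dagger=f\,,\qquad \eps^\dagger=1\,,\qquad
  g^\dagger f^\dagger=(gf^\dagger)^\dagger\,.
\end{equation}
Conversely~\cite{Manes}, any objects $\oc X$, maps
$\eps_X\colon\oc X\to X$ and operation $f\mapsto f^\dagger$
satisfying~\eqref{eq:kleisli} arise from a unique comonad, for which
$\oc h=(h\eps)^\dagger$ and $\delta_X=(1_{\oc X})^\dagger$.

\begin{Lemma}\label{lem:kleisli}
  \leavevmode
  \begin{enumerate}[(i)]
  \item A comonad with a comonoid structure on each $\oc X$ is a
    coalgebra modality if and only if every extension is a comonoid map.
  \item Let $\oc$ and $\oc'$ be coalgebra modalities. A family of
    comonoid maps $\varphi_X\colon\oc X\to\oc'X$ with
    $\eps\varphi_X=\eps$ is a morphism of coalgebra modalities if and
    only if
    \begin{equation}\label{eq:morphism}
      f^\dagger\varphi_X=\varphi_Y(f\varphi_X)^\dagger
      \qquad\text{for all }f\colon\oc'X\to Y\,.
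    \end{equation}
  \end{enumerate}
\end{Lemma}

\begin{proof}
  For (i), the maps $\oc h$ and $\delta$ are extensions, and every
  extension is a composite of such maps. For (ii), a comonad morphism
  satisfies
  \[
    \oc'f\circ\delta\circ\varphi
    =\oc'f\circ\varphi\circ\oc\varphi\circ\delta
    =\varphi\circ\oc(f\varphi)\circ\delta\,,
  \]
  which is~\eqref{eq:morphism}. Conversely, \eqref{eq:morphism} for
  $f=h\eps$ is naturality of $\varphi$, and for $f=1$ it is
  compatibility with $\delta$.
\end{proof}

\section{The chain rule as a differential equation}\label{sec:equation}

In this section we study equation~\eqref{eq:intro}. We first record
some ways of producing solutions, and then prove existence and
uniqueness.

\subsection{Solutions}

\begin{Defn}[$f$-solution]
  Let $A$ be an $X$-comonoid, $B$ a $Y$-action and $f\colon A\to Y$ any
  map. A map $F\colon A\to B$ is an \emph{$f$-solution} if
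  \[
    F(a\cdot x)=F(a_1)\cdot f(a_2\cdot x)\,.
  \]
\end{Defn}

\begin{Lemma}\label{lem:rules}
  Let $A$ be an $X$-comonoid and let $f\colon A\to Y$.
  \begin{enumerate}[(i)]
  \item If $\eps\colon A\to X$ is a coordinate, then the
    $\eps$-solutions are the equivariant maps.
  \item $\pr{\e,f}\colon A\to I\oplus Y$ is an $f$-solution.
  \item If $F\colon A\to B$ is an $f$-solution and $h\colon B\to B'$ is
    equivariant, then $hF$ is an $f$-solution.
  \item If $F\colon A\to B$ and $G\colon A\to B'$ are $f$-solutions,
    then so is $(F\otimes G)\Delta$.
  \item Let $A'$ be a $Y$-comonoid, and let $F\colon A\to A'$ be both
    an $f$-solution and a comonoid map. If $G\colon A'\to B$ is a
    $g$-solution, then $GF$ is a $gF$-solution.
  \end{enumerate}
\end{Lemma}

\begin{proof}
  For (i), the linear rule gives
  $F(a_1)\cdot\eps(a_2\cdot x)=F(a)\cdot x$. For (ii), both sides of
  the required equation are $\pr{0,f(a\cdot x)}$. Part (iii) is
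  immediate. For (iv), the product rule and cocommutativity give
  \begin{align*}
    (F\otimes G)\Delta(a\cdot x)
    &=F(a_1\cdot x)\otimes G(a_2)+F(a_1)\otimes G(a_2\cdot x)\\
    &=\bigl(F(a_1)\cdot f(a_3\cdot x)\bigr)\otimes G(a_2)
      +F(a_1)\otimes\bigl(G(a_2)\cdot f(a_3\cdot x)\bigr)\\
    &=\bigl(F(a_1)\otimes G(a_2)\bigr)\cdot f(a_3\cdot x)\,.
  \end{align*}
  For (v), we have
  \begin{align*}
    GF(a\cdot x)&=G\bigl(F(a_1)\cdot f(a_2\cdot x)\bigr)\\
    &=GF(a_1)\cdot g\bigl(F(a_2)\cdot f(a_3\cdot x)\bigr)
     =GF(a_1)\cdot gF(a_2\cdot x)\,,
  \end{align*}
  where the middle step uses that $G$ is a $g$-solution and that $F$
  preserves $\Delta$.
\end{proof}

\begin{Lemma}\label{lem:chain}
  Let $\oc$ be a coalgebra modality in which each $\oc X$ is an
  $X$-comonoid with coordinate $\eps_X$, the actions not being assumed
  natural. Then $\oc$ is a differential modality if and only if
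  $f^\dagger$ is an $f$-solution for every $f\colon\oc X\to Y$.
\end{Lemma}

\begin{proof}
  In a differential modality, the chain rule and naturality give
  \[
    f^\dagger(a\cdot x)=\oc f\bigl(\delta(a_1)\cdot(a_2\cdot x)\bigr)
    =f^\dagger(a_1)\cdot f(a_2\cdot x)\,.
  \]
  Conversely, this equation for $f=1$ is the chain rule, and for
  $f=h\eps$ it reduces by the linear rule to the naturality condition
  $\oc h(a\cdot x)=\oc h(a)\cdot h(x)$.
\end{proof}

\subsection{Existence and uniqueness}

Freeness does not solve~\eqref{eq:intro} directly, because the
right-hand side depends on $a$ as well as on the value of $F$. The
remedy is to keep a copy of the argument, and to solve for the graph of
$F$.

\begin{Prop}\label{prop:key}
  Let $A$ be an $X$-comonoid, and let $\zeta\colon A_0\to A$ be a
  comonoid map which exhibits $A$ as the free $X$-action on $A_0$. For
  every $Y$-action $B$ and all maps $f\colon A\to Y$ and
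  $F_0\colon A_0\to B$, there is a unique $f$-solution $F\colon A\to B$
  with $F\zeta=F_0$.
\end{Prop}

We call $F\zeta$ the \emph{initial value} of $F$.

\begin{proof}
  Let $T$ be the object $B\otimes A$ with the operation
  \[
    (b\otimes a)\ast x
    =\bigl(b\cdot f(a_1\cdot x)\bigr)\otimes a_2+b\otimes(a\cdot x)\,.
  \]
  By the product rule,
  \begin{align*}
    (b\otimes a)\ast x\ast y
    ={}&\bigl(b\cdot f(a_1\cdot x)\cdot f(a_2\cdot y)\bigr)\otimes a_3\\
    &+\bigl(b\cdot f(a_1\cdot x)\bigr)\otimes(a_2\cdot y)
     +\bigl(b\cdot f(a_1\cdot y)\bigr)\otimes(a_2\cdot x)\\
    &+\bigl(b\cdot f(a_1\cdot x\cdot y)\bigr)\otimes a_2
     +b\otimes(a\cdot x\cdot y)\,.
  \end{align*}
  Each of the three lines is symmetric in $x$ and $y$, since $\Delta$
  is cocommutative and the actions on $A$ and $B$ are commuting. So $T$
  is an $X$-action.

  The \emph{graph} of a map $F\colon A\to B$ is
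  $\widehat F=(F\otimes A)\Delta\colon A\to T$. It determines $F$, as
  $F=(B\otimes\e)\widehat F$. We have
  \begin{align*}
    \widehat F(a\cdot x)
    &=F(a_1\cdot x)\otimes a_2+F(a_1)\otimes(a_2\cdot x)\,,\\
    \widehat F(a)\ast x
    &=\bigl(F(a_1)\cdot f(a_2\cdot x)\bigr)\otimes a_3
      +F(a_1)\otimes(a_2\cdot x)\,.
  \end{align*}
  If $F$ is an $f$-solution, these agree. If they agree, then applying
  $B\otimes\e$, which kills the last term of each, shows that $F$ is an
  $f$-solution. Thus \emph{$F$ is an $f$-solution if and only if
  $\widehat F$ is equivariant}.

  By freeness, there is a unique equivariant $H\colon A\to T$ with
  $H\zeta=(F_0\otimes\zeta)\Delta$. The graph of any $f$-solution with
  initial value $F_0$ has these two properties, which proves
  uniqueness.

  For existence, put $F=(B\otimes\e)H$. Then $F\zeta=F_0$, and it
  suffices to show that $\widehat F=H$. The map
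  $B\otimes\Delta\colon T\to T\otimes A$ is equivariant, since both
  $(B\otimes\Delta)((b\otimes a)\ast x)$ and
  $((b\otimes a_1)\otimes a_2)\cdot x$ expand to
  \[
    \bigl(b\cdot f(a_1\cdot x)\bigr)\otimes a_2\otimes a_3
    +b\otimes(a_1\cdot x)\otimes a_2+b\otimes a_1\otimes(a_2\cdot x)\,.
  \]
  Hence $(B\otimes\Delta)H$ and $(H\otimes A)\Delta$ are equivariant
  maps $A\to T\otimes A$. Both restrict along $\zeta$ to
  $c\mapsto F_0(c_1)\otimes\zeta(c_2)\otimes\zeta(c_3)$, so they are
  equal. Applying $B\otimes\e\otimes A$ gives $H=\widehat F$.
\end{proof}

\section{The free differential modality}\label{sec:free}

We can now prove the first half of the theorem. From here on, $\C$ has
algebraically-free commutative monoids. Fix a coalgebra modality $\oc$,
and put
\[
  \ocf X=\oc X\otimes SX\,,\qquad
  \zeta_X=\oc X\otimes\un\colon\oc X\to\ocf X\,.
\]
By~\eqref{eq:freeaction}, $\zeta_X$ exhibits $\ocf X$ as the free
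$X$-action on $\oc X$. The plan is to make $\ocf X$ an $X$-comonoid, to
define extensions by Proposition~\ref{prop:key}, and then to check the
universal property.

\subsection{The comonoid structure}

\begin{Lemma}\label{lem:comonoid}
  The $X$-action $\ocf X$ is an $X$-comonoid with a coordinate $\eps$,
  in such a way that $\zeta_X$ is a comonoid map and $\eps\zeta_X=\eps$.
\end{Lemma}

\begin{proof}
  Let $\pr{\e,\eps}\colon\ocf X\to I\oplus X$ and
  $\Delta\colon\ocf X\to\ocf X\otimes\ocf X$ be the equivariant maps
  which restrict along $\zeta$ to $\pr{\e,\eps}$ and
  $(\zeta\otimes\zeta)\Delta$. Their equivariance gives the constant,
  linear and product rules. Each axiom for a cocommutative comonoid now
  equates two equivariant maps out of $\ocf X$. Along $\zeta$ it
  restricts to the same axiom for $\oc X$, followed by a tensor power
  of $\zeta$; so it holds by freeness.
\end{proof}

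\subsection{The comonad}

Proposition~\ref{prop:key} now applies to each $\zeta_X$, so we may
make the following definition.

\begin{Defn}[Extension for $\ocf$]
  For $f\colon\ocf X\to Y$, let $f^\ddagger\colon\ocf X\to\ocf Y$ be
  the unique $f$-solution with initial value
  \begin{equation}\label{eq:initial}
    f^\ddagger\zeta_X=\zeta_Y(f\zeta_X)^\dagger\,.
  \end{equation}
\end{Defn}

\begin{Prop}\label{prop:modality}
  With this extension operation, $\ocf$ is a differential modality and
  $\zeta\colon\oc\to\ocf$ is a morphism of coalgebra modalities.
\end{Prop}

\begin{proof}
  We prove four identities by the uniqueness in
  Proposition~\ref{prop:key}. Roman numerals refer to
  Lemma~\ref{lem:rules}.
  \begin{enumerate}[(a),itemsep=0.25\baselineskip]
  \item $\pr{\e,\eps}f^\ddagger=\pr{\e,f}$. Both sides are
    $f$-solutions, by (iii) and (ii). Both have initial value
    $\pr{\e,f\zeta}$, since $\e(f\zeta)^\dagger=\e$ and
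    $\eps(f\zeta)^\dagger=f\zeta$.
  \item $\Delta f^\ddagger=(f^\ddagger\otimes f^\ddagger)\Delta$. Both
    sides are $f$-solutions, by (iii) and (iv). Their initial values
    agree because $\zeta$ and $f^\ddagger\zeta=\zeta(f\zeta)^\dagger$
    are comonoid maps.
  \item $\eps^\ddagger=1$. The identity is an $\eps$-solution by (i),
    and $\zeta(\eps\zeta)^\dagger=\zeta\eps^\dagger=\zeta$.
  \item $g^\ddagger f^\ddagger=(gf^\ddagger)^\ddagger$. By (a) and (b),
    $f^\ddagger$ is a comonoid map, so $g^\ddagger f^\ddagger$ is a
    $gf^\ddagger$-solution by (v). Its initial value is
    \[
      \zeta(g\zeta)^\dagger(f\zeta)^\dagger
      =\zeta\bigl(g\zeta(f\zeta)^\dagger\bigr)^\dagger
      =\zeta(gf^\ddagger\zeta)^\dagger\,.
    \]
  \end{enumerate}
  By (a), (c) and (d), the laws~\eqref{eq:kleisli} hold, so $\ocf$ is a
  comonad. It is a coalgebra modality by (a), (b) and
  Lemma~\ref{lem:kleisli}(i), and a differential modality by
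  Lemma~\ref{lem:chain}. Finally, \eqref{eq:initial} is
  condition~\eqref{eq:morphism} for $\zeta$.
\end{proof}

\subsection{Freeness}

\begin{Prop}\label{prop:freeness}
  Let $\oc'$ be a differential modality and $\psi\colon\oc\to\oc'$ a
  morphism of coalgebra modalities. There is a unique morphism of
  differential modalities $\psi^\sharp\colon\ocf\to\oc'$ with
  $\psi^\sharp\zeta=\psi$.
\end{Prop}

\begin{proof}
  The component $\psi^\sharp_X$ can only be the equivariant map with
  $\psi^\sharp_X\zeta_X=\psi_X$. For this map, the equations
  \[
    \pr{\e,\eps}\psi^\sharp=\pr{\e,\eps}\qquad\text{and}\qquad
    \Delta\psi^\sharp=(\psi^\sharp\otimes\psi^\sharp)\Delta
  \]
  hold because their sides are equivariant and agree along $\zeta$. By
  Lemma~\ref{lem:kleisli}(ii), it remains to show that
  $f^\dagger\psi^\sharp=\psi^\sharp(f\psi^\sharp)^\ddagger$ for each
  $f\colon\oc'X\to Y$.

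  The right side is an $f\psi^\sharp$-solution by
  Lemma~\ref{lem:rules}(iii). So is the left side, by
  Lemma~\ref{lem:rules}(v): indeed $\psi^\sharp_X$ is a comonoid map
  and an $\eps$-solution, and $f^\dagger$ is an $f$-solution by
  Lemma~\ref{lem:chain}. The initial values of the two sides are
  $f^\dagger\psi$ and $\psi(f\psi)^\dagger$, which agree
  by~\eqref{eq:morphism}.
\end{proof}

Propositions~\ref{prop:modality} and~\ref{prop:freeness} together give:

\begin{Thm}\label{thm:free}
  Let $\C$ be a $k$-linear symmetric monoidal category with finite
  biproducts and algebraically-free commutative monoids. For each
  coalgebra modality $\oc$ on $\C$, the morphism
  $\zeta\colon\oc\to\ocf$ exhibits $\ocf X=\oc X\otimes SX$ as the free
  differential modality on $\oc$.
\end{Thm}

\begin{Rk}
  The modality constructed in~\cite{GL} has the same objects, actions
  and maps $\zeta_X$ as ours. The canonical comparison between the two
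  is equivariant and commutes with $\zeta$, so it is the identity. Thus
  all the structure maps agree.
\end{Rk}

\section{The free monoidal differential modality}\label{sec:monoidal}

In this section we deduce the second half of the theorem from the
first. We must show that $\ocf$ is monoidal when $\oc$ is, and that the
morphisms $\zeta$ and $\psi^\sharp$ respect the monoidal structures.

\begin{Defn}[Monoidal modalities]
  A \emph{monoidal coalgebra modality} is a coalgebra modality with
  comonoid maps $m_I\colon I\to\oc I$ and
  $m\colon\oc X\otimes\oc Y\to\oc(X\otimes Y)$ making it a symmetric
  monoidal comonad, such that $\e$ and $\Delta$ are maps of
  $\oc$-coalgebras into $(I,m_I)$ and
  $(\oc X\otimes\oc X,\,m(\delta\otimes\delta))$. A \emph{monoidal
  differential modality} is a differential modality with such a
  structure. In both cases, morphisms are further required to be
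  monoidal natural transformations.
\end{Defn}

The \emph{Seely maps} of a coalgebra modality are
\[
  \e_0\colon\oc 0\to I\qquad\text{and}\qquad
  \chi=(\oc\pi_0\otimes\oc\pi_1)\Delta\colon
  \oc(X\oplus Y)\to\oc X\otimes\oc Y\,.
\]
Any morphism of coalgebra modalities commutes with them. We use the
following standard result; see~\cite{Bierman}
and~\cite[Theorem~3.1.6]{BCS15}.

\begin{Prop}\label{prop:seely}
  A coalgebra modality on a symmetric monoidal category with finite
  products underlies a monoidal coalgebra modality if and only if its
  Seely maps are invertible.
\end{Prop}

The next lemma is also in~\cite{GL}, with a different proof. The case
$\varphi=1$ is the uniqueness of the monoidal structure, for which
see also~\cite{Lemay}.

\begin{Lemma}\label{lem:automatic}
  If $\oc$ and $\oc'$ are monoidal coalgebra modalities, then every
  morphism of coalgebra modalities $\varphi\colon\oc\to\oc'$ is
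  monoidal.
\end{Lemma}

\begin{proof}
  The maps $m$ and $m_I$ are maps of $\oc$-coalgebras because $\delta$
  is monoidal, and $\chi$ and $\e_0$ are so because $\Delta$ and $\e$
  are. A coalgebra map $h$ between cofree coalgebras equals
  $(\eps h)^\dagger$. Since $\eps$ is monoidal, we obtain
  \begin{equation}\label{eq:m}
    m\chi=\bigl((\eps\otimes\eps)\chi\bigr)^\dagger
    \qquad\text{and}\qquad m_I\e_0=\e_0^\dagger\,,
  \end{equation}
  and likewise for $\oc'$. Now~\eqref{eq:morphism} gives
  \[
    m(\varphi\otimes\varphi)\chi=m\chi\varphi
    =\bigl((\eps\otimes\eps)\chi\bigr)^\dagger\varphi
    =\varphi\bigl((\eps\otimes\eps)\chi\bigr)^\dagger=\varphi m\chi
  \]
  and
  $m_I\e_0=m_I\e_0\varphi=\e_0^\dagger\varphi=\varphi\e_0^\dagger
  =\varphi m_I\e_0$. The result follows on cancelling the invertible
  maps $\chi$ and $\e_0$ of $\oc$.
\end{proof}

\begin{Lemma}\label{lem:seely}
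  If the Seely maps of $\oc$ are invertible, then so are those of
  $\ocf$.
\end{Lemma}

\begin{proof}
  Since $S0\cong I$, the map $\zeta_0$ is invertible; and
  $\e_0\zeta_0=\e_0$, which settles the nullary case. Now let
  $Z=X\oplus Y$. Tensor product is the coproduct of commutative
  monoids, so $SX\otimes SY$ is the free commutative monoid on $Z$, by
  way of $\eta\pi_0\otimes\un+\un\otimes\eta\pi_1$. Therefore,
  by~\eqref{eq:freeaction}, $\zeta\otimes\zeta$ exhibits
  $\ocf X\otimes\ocf Y$, with the action
  \[
    (a\otimes b)\cdot z
    =\bigl(a\cdot\pi_0(z)\bigr)\otimes b
     +a\otimes\bigl(b\cdot\pi_1(z)\bigr)\,,
  \]
  as the free $Z$-action on $\oc X\otimes\oc Y$. The Seely map
  $\chi^\partial\colon\ocf Z\to\ocf X\otimes\ocf Y$ is equivariant, by
  the product rule and naturality of the actions, and satisfies
  $\chi^\partial\zeta=(\zeta\otimes\zeta)\chi$. It is thus the map of
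  free $Z$-actions induced by the isomorphism $\chi$, and so is
  invertible.
\end{proof}

\begin{Thm}\label{thm:monoidal}
  Under the hypotheses of Theorem~\ref{thm:free}, if $\oc$ is a
  monoidal coalgebra modality, then $\zeta\colon\oc\to\ocf$ exhibits
  $\ocf$ as the free monoidal differential modality on $\oc$.
\end{Thm}

\begin{proof}
  By Proposition~\ref{prop:seely} and Lemma~\ref{lem:seely}, $\ocf$ is
  monoidal. By Lemma~\ref{lem:automatic}, $\zeta$ is monoidal, and so
  is the morphism $\psi^\sharp$ of Proposition~\ref{prop:freeness}
  whenever $\oc'$ is monoidal.
\end{proof}

\section{The initial monoidal differential modality}\label{sec:initial}

Left adjoints preserve initial objects, so Theorem~\ref{thm:monoidal}
turns an initial monoidal coalgebra modality into an initial monoidal
differential modality. In this section we verify, again using
extensions, that the modality $P$ of~\cite{GL} is initial.

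Assume that $\C$ has all set-indexed coproducts of copies of $I$, and
that tensoring with any object preserves them. Put
$PX=\coprod_{x\colon I\to X}I$, with injections $\iota_x$, and define
\[
  \Delta\iota_x=\iota_x\otimes\iota_x\,,\qquad \e\iota_x=1\,,\qquad
  \eps\iota_x=x\,,\qquad f^\dagger\iota_x=\iota_{f\iota_x}\,.
\]

\begin{Prop}\label{prop:P}
  These data make $P$ the initial monoidal coalgebra modality.
\end{Prop}

\begin{proof}
  After composing with each $\iota_x$, it is immediate that $PX$ is a
  comonoid, that $f^\dagger$ is a comonoid map, and
  that~\eqref{eq:kleisli} holds. So $P$ is a coalgebra modality. Its
  Seely maps are invertible, since $0$ has exactly one point and
  $\chi\iota_{\pr{x,y}}=\iota_x\otimes\iota_y$. Thus $P$ is monoidal,
  and~\eqref{eq:m} gives $m_I=\iota_{1_I}$, whence
  $\iota_x=Px\circ m_I$.

  Let $\oc$ be a monoidal coalgebra modality. For $x\colon I\to X$, the
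  map $\overline x=\oc x\circ m_I$ is a comonoid map, and is the unique
  coalgebra map $(I,m_I)\to(\oc X,\delta)$ with $\eps\overline x=x$. A
  monoidal morphism $\rho\colon P\to\oc$ must satisfy
  $\rho\iota_x=\overline x$. The maps $\rho_X$ so defined are comonoid
  maps preserving $\eps$. For $f\colon\oc X\to Y$, the composite
  $f^\dagger\overline x$ is a coalgebra map with
  $\eps f^\dagger\overline x=f\overline x$, so
  \[
    f^\dagger\rho\iota_x=\overline{f\overline x}
    =\rho\iota_{f\rho\iota_x}=\rho(f\rho)^\dagger\iota_x\,.
  \]
  By Lemmas~\ref{lem:kleisli}(ii) and~\ref{lem:automatic}, $\rho$ is a
  morphism of monoidal coalgebra modalities.
\end{proof}

\begin{Thm}\label{thm:initial}
  Let $\C$ be as in Theorem~\ref{thm:free}, and suppose that it has all
  set-indexed coproducts of copies of $I$, preserved by tensor in each
  variable. Then $\C$ has an initial monoidal differential modality,
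  given by
  \[
    P^\partial X=PX\otimes SX\cong\coprod_{x\colon I\to X}SX\,.
  \]
\end{Thm}

\begin{proof}
  Apply Theorem~\ref{thm:monoidal} to Proposition~\ref{prop:P}.
\end{proof}

\section{An example}\label{sec:example}

We finish by unwinding the definition of $f^\ddagger$; nothing above
depends on this. For a set $J=\{j_1,\dots,j_s\}$ of indices, write
$a\cdot x_J$ for $a\cdot x_{j_1}\cdots x_{j_s}$. Every $f$-solution $F$
satisfies Fa\`a di Bruno's formula
\[
  F(a\cdot x_1\cdots x_n)=\sum_{J_1|\cdots|J_r}
  F(a_0)\cdot f(a_1\cdot x_{J_1})\cdots f(a_r\cdot x_{J_r})\,,
\]
where the sum is over unordered partitions of $\{1,\dots,n\}$ into
non-empty blocks, and $a_0\otimes\dots\otimes a_r$ is the iterated
comultiplication of $a$. This is the familiar higher-order chain rule
(compare~\cite{Vienney}), and follows by induction on substituting
$a\cdot x_{n+1}$ for $a$. The product rule makes $x_{n+1}$ act on one
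of the $a_i$. If $i\geqslant1$, then $n+1$ joins the block $J_i$; if
$i=0$, then the equation for $F$ creates the new block $\{n+1\}$.

Now let $\C$ be the category of $k$-modules, so that $SV$ is the
symmetric algebra. The module $P^\partial V$ is spanned by the elements
$[v;x_1,\dots,x_n]=\zeta(\iota_v)\cdot x_1\cdots x_n$ for
$v,x_i\in V$. Since $\zeta(\iota_v)$ is group-like, the formula above
and~\eqref{eq:initial} give
\[
  f^\ddagger[v;x_1,\dots,x_n]=\sum_{J_1|\cdots|J_r}
  \bigl[\,f[v];\,f[v;x_{J_1}],\dots,f[v;x_{J_r}]\,\bigr]\,.
\]
This recovers the comonad described explicitly in~\cite{GL21}.

\end{document}
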